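\documentclass[twoside,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{titlesec}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
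\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Two-Dimensional Nonisentropic Vortex Sheets:\\ A Short Proof of Nonlinear Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Morando--Trebeschi--Wang \cite{MTW} on the existence and
nonlinear stability of supersonic vortex sheets for the two-dimensional nonisentropic Euler
equations. No earlier stability result is used. Elimination of the vertical velocity makes the jump
conditions linear. The linearized problem is then solved exactly, by energy estimates along vector
fields tangent to three families of sound waves and by a Neumann series on the boundary. A plain
Newton iteration with smoothing completes the proof, which also saves two derivatives.

\vspace{2mm}
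\noindent{\bf Keywords:} Compressible vortex sheet, nonisentropic flow, weak stability, striated
regularity, Nash--Moser iteration.

\vspace{2mm}
\noindent{\bf Mathematics Subject Classification:} 35L65, 35L50, 35Q35, 35R35, 76N10
\end{abstract}

\tableofcontents

\section{Introduction and the Main Result}\label{s1}

Consider a polytropic gas in the plane, with pressure $p$, velocity $\bm u=(v,u)$, entropy $s$, and
density $\rho=Ap^{1/\gamma}\mathrm e^{-s/\gamma}$, where $A>0$ and $\gamma>1$. Its sound speed is
$c=\sqrt{\gamma p/\rho}$. Smooth flows obey
\begin{equation}\label{euler}
(\p_t+\bm u\cdot\nabla)p+\gamma p\,\nabla\cdot\bm u=0,\qquad
(\p_t+\bm u\cdot\nabla)\bm u+\rho^{-1}\nabla p=0,\qquad
(\p_t+\bm u\cdot\nabla)s=0,
\end{equation}
which we abbreviate to $\p_tU+A_1(U)\p_1U+A_2(U)\p_2U=0$ for $U=(p,v,u,s)$. A \emph{vortex sheet}
consists of two such flows, separated by a curve $x_2=\varphi(t,x_1)$ that moves with both of them
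and across which the pressure is continuous.

As in \cite{FM,CS08,MTW}, each side is pulled back to $\R^2_+=\{x_2>0\}$ by a map
$x\mapsto(x_1,\Phi^\pm(t,x))$, where $\Phi^\pm$ solves an eikonal equation. Put
\[
\p_2^\Phi=\frac{\p_2}{\p_2\Phi},\qquad \p_i^\Phi=\p_i-\p_i\Phi\,\p_2^\Phi\quad(i=t,1),\qquad
\mathbb L(U,\Phi)=\p_t^\Phi U+A_1(U)\p_1^\Phi U+A_2(U)\p_2^\Phi U .
\]
The problem to be solved is
\begin{subequations}\label{P}
\begin{alignat}{2}
&\mathbb L(U^\pm,\Phi^\pm)=0,\qquad \pm\p_2\Phi^\pm\ge\tfrac12 &\qquad&\text{if }x_2>0,\label{Pa}\\
&\p_t\Phi^\pm+v^\pm\p_1\Phi^\pm=u^\pm&&\text{if }x_2\ge0,\label{Pb}\\
&\Phi^+=\Phi^-=\varphi,\qquad p^+=p^-,\qquad \p_t\varphi+v^\pm\p_1\varphi=u^\pm&&\text{if }x_2=0,\label{Pc}\\
&(U^\pm,\varphi)=(U_0^\pm,\varphi_0)&&\text{if }t=0.\label{Pd}
\end{alignat}
\end{subequations}
After a change of observer, a rectilinear vortex sheet is given by
\[
\bar U^\pm=(\bar p,\pm\bar v,0,\bar s^\pm),\qquad \bar\Phi^\pm=\pm x_2,\qquad \bar p>0,\quad \bar v>0 .
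\]
A bar always marks the value of a quantity at this state. In particular $\bar c_\pm$ are its sound
speeds. We prove the following result.

\begin{theorem}\label{thm}
Let $T>0$, let $\mu\ge11$ be an integer, and suppose that
\begin{equation}\label{H}
2\bar v>\big(\bar c_+^{2/3}+\bar c_-^{2/3}\big)^{3/2},\qquad 2\bar v\ne\sqrt2\,(\bar c_++\bar c_-).
\end{equation}
There is $\delta>0$ with the following property. If the initial data are compatible up to order $\mu$
(Definition \ref{def:cc}) and
$\|U_0^\pm-\bar U^\pm\|_{H^{\mu+1/2}(\R^2_+)}+\|\varphi_0\|_{H^{\mu+1}(\R)}\le\delta$,
then \eqref{P} has a solution on $[0,T]$ with
\[
U^\pm-\bar U^\pm\in H^{\mu-5}((0,T)\times\R^2_+),\quad
\Phi^\pm-\bar\Phi^\pm\in H^{\mu-4}((0,T)\times\R^2_+),\quad
\varphi\in H^{\mu-9/2}((0,T)\times\R).
\]
\end{theorem}

This contains \cite[Theorem 1.1]{MTW}, in which $\mu\ge13$, the data have compact support, and the
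three exponents are $\mu-7$, $\mu-7$, and $\mu-6$.

The threshold in \eqref{H} goes back to Miles \cite{Mi}; see also Coulombel--Morando \cite{CM}.
Coulombel--Secchi \cite{CS04,CS08} proved the nonlinear stability of isentropic vortex sheets.
Their method underlies the later results, such as \cite{MTW} and \cite{CHWY}, and their theorem is the
one invoked in the recent study \cite{JL} of Riemann problems. In the nonisentropic case the method
has three stages. The first is the $L^2$ estimate of Morando--Trebeschi \cite{MT}, which rests on
paradifferential calculus and degenerate Kreiss symmetrizers. The second is the same analysis for a
dual problem, followed by the existence theorem of Coulombel \cite{C05} and by tame estimates. The
third is a modified Nash--Moser--H\"ormander scheme, with a corrected state at each step, a separate
iteration for $\Phi^\pm$, and three sequences of accumulated errors.

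We replace all three stages, by means of the following observations.
\begin{enumerate}
\item If \eqref{Pb} is read as the definition of $u^\pm$, then \eqref{Pc} reduces to the linear
conditions $p^+=p^-$ and $\Phi^+=\Phi^-$. No nonlinear constraint has to be restored during the
iteration. Since we also invert the full linearized operator, Newton's method with smoothing is enough.
\item The loss of derivatives comes from three roots of the Lopatinski\u\i\ determinant. Each root
emits a family of sound waves. Derivatives tangent to their wave fronts satisfy energy estimates without
loss, and two of these derivatives solve a symmetric $2\times2$ system.
\item The traces of a solution of this system are related as in the case of constant coefficients, up
to an error of small norm. Hence each root gives a boundary operator close in norm to a Fourier
multiplier. Partial fractions and a Neumann series then produce a right inverse, so that no dual
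problem is needed.
\end{enumerate}

Several ingredients are borrowed. The good unknown is due to Alinhac \cite{Al}. Normal derivatives are
recovered from the vorticity, and the initial data are absorbed in an approximate solution, as in
\cite{CS08,MTW}. The roots of the determinant are known from \cite{Mi,CM,MT}. Vector fields tangent to a
characteristic foliation belong to the theory of striated solutions of Rauch--Reed \cite{RR}. Here they
are a differential counterpart of the weights that \cite{C04,CS04} transport along bicharacteristics.
Chen--Hu--Wang \cite{CHW} avoid those weights by a paradifferential triangularization, which shows that
one mode is smoother than the others; Proposition \ref{prop} expresses a similar gain. Reduction to an
equation on the boundary was carried out for constant coefficients by Morando--Secchi--Trebeschi
\cite{MST}, and norms adapted to the roots appear in Serre \cite{Se} and Correa \cite{Co}. The
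iteration is a variant of Moser's \cite{Mo}.

Besides the Paley--Wiener theorem and the usual properties of Sobolev spaces (embedding, interpolation,
traces and lifting, Moser's inequalities), we use two classical facts.
\begin{enumerate}
\item[(F1)] Consider a linear symmetric hyperbolic system in a half-space, whose coefficients are smooth
and bounded with all derivatives. Suppose that the boundary matrix has constant rank and that the boundary
condition is maximal dissipative. On a bounded time interval, $H^\infty$ data vanishing for $t<0$ give a
unique $H^\infty$ solution vanishing for $t<0$; see \cite{Ra,Gu,CST}. No estimate is taken from this
result.
\item[(F2)] If $P$ is a Fourier multiplier with symbol in $S^1_{1,0}$, then
$\|[P,b]\|_{L^2\to L^2}\le C_P\|b\|_{W^{1,\infty}}$ (Calder\'on's commutator estimate \cite{Ca,CoM}).
\end{enumerate}

In \S\,\ref{s2} we eliminate $u^\pm$ and write the linearized equations in a moving frame. They are solved
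in \S\,\ref{s3}. The approximate solution is constructed in \S\,\ref{s4}, and the iteration in
\S\,\ref{s5} proves Theorem \ref{thm}.

\section{The Linearized Problem and Reformulation}\label{s2}

Let $\Omega_T=(-\infty,T)\times\R^2_+$, and let $\Gamma_T=(-\infty,T)\times\R$ be its boundary
$\{x_2=0\}$. A function \emph{vanishes in the past} if it is zero for $t<0$. We omit the index $\pm$ when
the two sides are treated separately.

\subsection{Elimination of the vertical velocity}
Our unknown is
\[
\cU=(\cU^+,\cU^-),\qquad \cU^\pm=(p^\pm-\bar p,\ v^\pm\mp\bar v,\ s^\pm-\bar s^\pm,\ \Phi^\pm\mp x_2).
\]
We call $\cU$ \emph{matched} if the first and fourth components of $\cU^+-\cU^-$ vanish on $\Gamma_T$.
On each side set
\[
u=\p_t\Phi+v\,\p_1\Phi,\qquad \cF(\cU)=\mathbb L\big((p,v,u,s),\Phi\big).
\]
Thus $\cF(\cU)$ is a smooth function of $(\cU,\nabla\cU,\nabla^2\cU)$ near the origin, where it vanishes;
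here $\nabla=\nabla_{t,x}$. For $\cU$ small in $W^{2,\infty}$, conditions \eqref{Pa}--\eqref{Pc} say exactly
that $\cU$ is matched and $\cF(\cU)=0$.

\subsection{The linearized problem}
Fix a constant $C_I$ for each multi-index $I$. Given $\eps\in(0,1)$ and $\lambda\ge1$, a \emph{basic state}
is a smooth matched $\cU$ on $\Omega_T$, zero for $t<-1$, such that
\begin{equation}\label{basic}
\sup|\p^I\cU|\le C_I\,\eps^2\lambda^{(|I|-4)_+}\qquad\text{for all }I .
\end{equation}
The number $\lambda$ will be the frequency of smoothing, and $\eps$ is always assumed small. For a smooth
function $b$ determined by the basic state, we write $b\in\cO_m$ if
\[
\sup|\p^Ib|\le C'_I\,\eps\,\lambda^{(|I|-m)_+}\qquad\text{for all }I,
\]
with $C'_I$ independent of $\eps$, $\lambda$, and $\cU$. So $\cU\in\eps\cO_4$. Differentiation maps $\cO_m$
to $\cO_{m-1}$. Since $(i-m)_++(j-m)_+\le(i+j-m)_+$, the class $\cO_m$ is stable under products and under
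composition with smooth functions that vanish at the origin.

We want a matched solution $h=(\delta p,\delta v,\delta s,\Psi)^\pm$ of
\begin{equation}\label{lin}
\cF'(\cU)h=f .
\end{equation}
The variation of $u$ is
\begin{equation}\label{du}
\delta u=D\Psi+\p_1\Phi\,\delta v,\qquad\text{where}\quad D=\p_t+v\p_1=\p_t^\Phi+\bm u\cdot\nabla^\Phi .
\end{equation}
Introduce the good unknown $\dot U=\delta U-\Psi\p_2^\Phi U$. The variation of $\p_i^\Phi U$ is
$\p_i^\Phi\dot U+\Psi\p_2^\Phi\p_i^\Phi U$, so \eqref{lin} becomes
\begin{equation}\label{good}
\begin{pmatrix}D\dot p+\gamma p\,\nabla^\Phi\cdot\dot{\bm u}\\ D\dot{\bm u}+\rho^{-1}\nabla^\Phi\dot p\\ D\dot s\end{pmatrix}
+\sum_{i=1,2}\big(\mathrm dA_i(U)\dot U\big)\p_i^\Phi U+\Psi\,\p_2^\Phi\mathbb L(U,\Phi)=f .
\end{equation}
We keep the last term on the left, and regard \eqref{du}--\eqref{good} as one system for $(\dot U,\Psi)$.

\subsection{Reformulation}
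Let $J=(1+(\p_1\Phi)^2)^{1/2}$, and consider the orthonormal vectors $\bm e=(1,\p_1\Phi)/J$ and
$\bm n=\pm(-\p_1\Phi,1)/J$. Define
\[
X=c^{-1}D,\qquad E=\bm e\cdot\nabla^\Phi=J^{-1}\p_1,\qquad
N=\bm n\cdot\nabla^\Phi=\pm(J\p_2^\Phi-\p_1\Phi\,E).
\]
These fields differ from $\bar X=(\p_t\pm\bar v\p_1)/\bar c_\pm$, $\p_1$, and $\p_2$ by fields with
coefficients in $\cO_3$. The fields $X$ and $E$ are \emph{tangential}, that is, they do not contain $\p_2$.
Our new unknown $V=(q,w,n,r)$ is given by
\begin{equation}\label{V}
\dot p=\gamma p\,q,\qquad \dot{\bm u}=c\,(w\bm e+n\bm n),\qquad \Psi=J\zeta,\qquad r=(\dot s,\eps\zeta).
\end{equation}
The definition of $\dot p$ and equation \eqref{du} are equivalent to
\begin{equation}\label{qn}
q=\frac{\delta p}{\gamma p}+b_1\zeta,\qquad n=\pm X\zeta+b_2\zeta,
\end{equation}
where $b_1=-J\p_2^\Phi p/(\gamma p)$ and $b_2=\pm(J^{-1}DJ-\p_2^\Phi u+\p_1\Phi\,\p_2^\Phi v)/c$ belong to
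$\cO_2$.

Divide the rows of \eqref{good} by $\gamma pc$, $c^2$, and $c$, resolve the second row along $\bm e$ and
$\bm n$, and append $\pm\eps$ times the second equation in \eqref{qn}. The result is
\begin{equation}\label{L}
\cL V:=\cL_0V+\mathcal CV=F,\qquad \cL_0V:=(Xq+Ew+Nn,\ Xw+Eq,\ Xn+Nq,\ Xr).
\end{equation}
Here $F$ is obtained from $f$ by the same operations, and its last entry is zero. The matrix $\mathcal C$
belongs to $\cO_1$. Indeed, the terms of order zero coming from \eqref{good} involve at most three derivatives
of $\cU$, so their coefficients lie in $\eps\cO_1$, which pays for the use of $\eps\zeta$ in place of $\zeta$.
The purpose of this factor is to make the coefficient of $n$ in the last equation small.

In view of \eqref{qn}, we impose the boundary conditions
\begin{equation}\label{BC}
q^\pm=\pi+b_1^\pm\psi,\qquad n^\pm=\pm X_\pm\psi+b_2^\pm\psi\qquad\text{on }\Gamma_T,
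\end{equation}
with two further unknowns $\psi$ and $\pi$ defined on $\Gamma_T$.

\begin{lemma}\label{lem:back}
Let $V^\pm\in H^2(\Omega_T)$ and $\psi,\pi\in H^1(\Gamma_T)$ vanish in the past and solve \eqref{L}--\eqref{BC}.
Then the function $h$ recovered from \eqref{V} and $\delta U=\dot U+\Psi\p_2^\Phi U$ is matched and solves
\eqref{lin}.
\end{lemma}

\begin{proof}
System \eqref{L} gives \eqref{du}--\eqref{good}, hence \eqref{lin} and \eqref{qn}. On $\Gamma_T$, the difference
$\zeta^\pm-\psi$ solves a homogeneous transport equation and is therefore zero. Thus $\Psi^\pm=J^\pm\psi$ and
$\delta p^\pm=\gamma p^\pm\pi$ there. The basic state is matched, so $J^+=J^-$ and $p^+=p^-$ on $\Gamma_T$.
\end{proof}

\section{Solvability of the Linearized Problem}\label{s3}

Let $\cH$ denote the space of $H^\infty$ functions, on $\Omega_T$ or on $\Gamma_T$, that vanish in the past. We
use the norms
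\[
\|f\|_k=\sum_{|I|\le k}\lambda^{-|I|}\|\p^If\|_{L^2(\Omega_T)},\qquad
|g|_k=\sum_{|I|\le k}\lambda^{-|I|}\|\p_{t,x_1}^Ig\|_{L^2(\Gamma_T)},\qquad
|g|_k^*=|g|_k+|\nabla_{t,x_1}g|_k .
\]
This section is devoted to the following result.

\begin{theorem}\label{thm:L}
Assume \eqref{H}, and fix $T>0$, an integer $K\ge2$, and the constants in \eqref{basic}. There are $\eps>0$ and
$C>0$ such that, for all $\lambda\ge1$, all basic states, and all $f\in\cH$, equation \eqref{lin} has a matched
solution $h\in H^K(\Omega_T)$ that vanishes in the past and satisfies
\[
\|h\|_K\le C\lambda\|f\|_{K+1}.
\]
\end{theorem}

Throughout the section, the constants implied by $\lesssim$ and $O(\cdot)$ are independent of $\eps$, $\lambda$,
the basic state, and the functions being estimated. The symbol $o(1)$ denotes a quantity that tends to zero with
$\eps$, uniformly in the same sense. In \S\S\,\ref{ss:norm}--\ref{ss:str} we work on one side of the sheet.

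\subsection{Weighted norms and multipliers}\label{ss:norm}
By Leibniz's rule, multiplication by an element of $\cO_0$ has norm $O(\eps)$ for $\|\cdot\|_k$ and $|\cdot|_k$.
The same holds for $\cO_1$ and $|\cdot|_k^*$. If the coefficients of a vector field $Z$ are constant modulo $\cO_1$,
then
\begin{equation}\label{comm}
\lambda^{-|I|}\|[\p^I,Z]f\|_0\lesssim\eps\|f\|_{|I|},
\end{equation}
and likewise on $\Gamma_T$. These remarks take the place of tame estimates.

Let $\tau$ be the Laplace variable dual to $t$, let $\eta$ be the Fourier variable dual to $x_1$, and put
$\Lambda=(|\tau|^2+\eta^2)^{1/2}$. Operators with constant coefficients are identified with their symbols. By a
\emph{causal multiplier} we mean a function $m(\tau,\eta)$ that is holomorphic in $\re\tau>0$ and bounded for
$\re\tau\ge1$. It acts on $g\in\cH$ by extension beyond $t=T$ and multiplication on the line $\re\tau=1$. By the
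Paley--Wiener theorem, the result lies in $\cH$ and does not depend on the extension. The operator commutes with
derivatives, and extension by zero shows that it is bounded on $L^2$. It is therefore bounded for $|\cdot|_k$ and
$|\cdot|_k^*$, uniformly in $\lambda$.

For $\re\tau>0$ set
\[
\omega=\sqrt{\bar X^2+\eta^2}\quad(\re\omega>0),\qquad z=\frac{i\eta}{\bar X+\omega}.
\]
Since $\im\omega^2=\im\bar X^2$, the numbers $\omega$ and $\bar X$ lie in the same closed quadrant. Hence
$|\bar X+\omega|^2\ge|\bar X|^2+|\omega|^2\ge\max(|\bar X|^2,\eta^2)$, which gives
\begin{equation}\label{ell}
|z|\le1,\qquad |\bar X+\omega|\gtrsim\Lambda,\qquad |(\bar X+\omega)^{-1}g|_k^*\lesssim|g|_k .
\end{equation}
Both $\omega$ and $z$ are homogeneous and extend continuously to the closed hemisphere
$\Sigma=\{\re\tau\ge0,\ \Lambda=1\}$. From $\bar X^2-\omega^2=(i\eta)^2$ we obtain
\begin{equation}\label{param}
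(\bar X,\ \omega,\ i\eta)=\tfrac12(\bar X+\omega)\,(1+z^2,\ 1-z^2,\ 2z).
\end{equation}

\subsection{Energy estimates}
Along with $\cL$ we shall need the symmetric $2\times2$ operator
\[
\cD W=\big((X-N)W_1-EW_2,\ (X+N)W_2-EW_1\big).
\]
Prescribing $q+n$ for $\cL$, or $W_2$ for $\cD$, is a maximal dissipative boundary condition. By (F1), both
problems are uniquely solvable in $\cH$.

\begin{lemma}\label{lem:en}
For $V,W\in\cH$ and $0\le k\le K+1$,
\[
\|V\|_k+|q|_k\lesssim\|\cL V\|_k+|q+n|_k,\qquad \|W\|_k+|W_1|_k\lesssim\|\cD W\|_k+|W_2|_k .
\]
\end{lemma}

\begin{proof}
The term $\mathcal CV$ can be absorbed, so we work with $F=\cL_0V$. For $k=0$, multiply by $\mathrm e^{-2t}V$ and
integrate by parts; the term on $\Gamma_T$ has the sign of $-4qn=(q-n)^2-(q+n)^2$. By \eqref{comm}, it follows that
$|q|_k$ and the tangential derivatives in $\|V\|_k$ are bounded by a multiple of
\[
\mathcal M=\|F\|_k+|q+n|_k+\eps\|V\|_k .
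\]
Because $X$ is tangential, the same argument gives $\|g\|_l\lesssim\|Xg\|_l$ for scalar $g\in\cH$ and $l\le k$, with
all derivatives and no boundary term. We apply this to $r$ and to the vorticity $\xi=Nw-En$, which satisfies
\[
X\xi=NF_2-EF_3+[E,N]q+[X,N]w-[X,E]n .
\]
For $k\ge1$ this yields $\|r\|_k+\lambda^{-1}\|\xi\|_{k-1}\lesssim\mathcal M$. Modulo terms of the form
$\cO_0\nabla V$,
\[
\p_2q=F_3-\bar Xn,\qquad \p_2n=F_1-\bar Xq-\p_1w,\qquad \p_2w=\xi+\p_1n .
\]
Induction on the number of normal derivatives gives $\|V\|_k\lesssim\mathcal M$, and we absorb $\eps\|V\|_k$. For
$\cD$ the boundary term has the sign of $W_1^2-W_2^2$, and the equation itself gives $\p_2W$.
\end{proof}

\subsection{Traces for the $2\times2$ system}
With constant coefficients, the decaying solutions of $\cD W=0$ satisfy $W_1=zW_2$. We show that this relation is
stable.

\begin{lemma}\label{lem:tr}
Let $W\in\cH$ and $\cN>0$ satisfy $|W_2|_K\lesssim\cN$ and $\|\cD W\|_K\lesssim\eps\cN$. Then
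\[
|W_1-zW_2|_K\le o(1)\,\cN .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction.} Take $\cN=1$. By Lemma \ref{lem:en} and \eqref{comm}, every
$\lambda^{-|I|}\p^I_{t,x_1}W$ with $|I|\le K$ satisfies the hypotheses with $K$ replaced by $0$. So it is enough to
argue in $L^2$.

Extend $X,E,N$ smoothly to all times, keeping their form, so that their coefficients are within $O(\eps)$ of the
background values in $W^{1,\infty}$ and equal to them for $t>T+1$. Extend $\cD W$ and $W_2|_{x_2=0}$ smoothly, and cut
them off so close to $t=T$ that the $L^2$ bounds persist. Then (F1) extends $W$. For $t>T+1$ the energy of each
tangential derivative is nonincreasing, so $\mathrm e^{-t}W\in H^\infty(\R^2\times\R_+)$. In the rest of this proof $W$
stands for $\mathrm e^{-t}W$, the norms are taken over all times, and symbols act as Fourier multipliers on
$\re\tau=1$.

Solving for $\p_2W$, we get $\|\cP W\|_0\lesssim\eps$ with $\cP=\p_2-\cA$. Here $\cA$ is a tangential differential
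operator of order one, whose coefficients are within $O(\eps)$ in $W^{1,\infty}$ of those of
\[
\bar\cA=\begin{pmatrix}\bar X&-i\eta\\ i\eta&-\bar X\end{pmatrix}.
\]
The operator $\operatorname{diag}(1,-1)\cA$ has real symmetric coefficients, and its term of order zero is positive
definite. Integration by parts thus gives, for every complex-valued $Q\in H^1$,
\begin{equation}\label{flux}
C^{-1}\|Q\|_0^2+|Q_1|_0^2\le|Q_2|_0^2+C\|\cP Q\|_0^2 .
\end{equation}
In particular $\|W\|_0+|W|_0\lesssim1$.

\emph{Step 2: Other approximate solutions.} Let $\chi$ be smooth on $\Sigma$ and homogeneous of degree zero. By (F2) and
the identities
\begin{gather*}
[b,\Lambda^{-1}]=\Lambda^{-1}[\Lambda,b]\Lambda^{-1},\qquad
[b,\chi]=[b,\chi\Lambda]\Lambda^{-1}+\chi\Lambda[b,\Lambda^{-1}],\\
[b,\Lambda^{-1}\chi]=[b,\Lambda^{-1}]\chi+\Lambda^{-1}[b,\chi],
\end{gather*}
the operators $[\cA,\chi]:L^2\to L^2$ and $[\cA,\Lambda^{-1}\chi]:L^2\to H^1$ have norm $O(\eps)$ for each $x_2$, with
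constants depending on $\chi$. So has $[\cP,\cA]=\p_2\cA:H^1\to L^2$. Hence, for two such symbols $\chi_0$ and $\chi_1$,
\begin{equation}\label{PQ}
\|\cP(\chi_0W+\cA\Lambda^{-1}\chi_1W)\|_0=O(\eps).
\end{equation}
Apply \eqref{flux} and replace $\cA$ by $\bar\cA$ on the boundary. We find
\begin{equation}\label{Q}
|Q_1|_0^2-|Q_2|_0^2\le o(1)\qquad\text{for}\quad Q=(\chi_0+\chi_1\Lambda^{-1}\bar\cA)W .
\end{equation}
By uniform approximation, \eqref{Q} also holds for any fixed $\chi_0,\chi_1$ that are only continuous on $\Sigma$.

\emph{Step 3: Frequencies where $z$ is almost real.} Fix $\nu\in(0,1)$. Choose $\chi$ as above, with values in $[0,1]$,
equal to $1$ where $|\im z|\le\nu/2$ and to $0$ where $|\im z|\ge\nu$. Let $R=W_1-zW_2$. By \eqref{param},
$(\bar\cA+\omega)W=(\bar X+\omega)(R,zR)$. We may therefore use \eqref{Q} for
\[
Q=\chi\Big(\frac{\bar\cA+\omega}{\bar X+\omega}+\nu\Big)W=\chi\,(R+\nu W_1,\ zR+\nu W_2).
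\]
At each frequency,
\[
|\hat R+\nu\hat W_1|^2-|z\hat R+\nu\hat W_2|^2=(1-|z|^2+2\nu)|\hat R|^2+O(\nu|\im z|+\nu^2)\,|\hat W|^2 .
\]
Since $|z|\le1$, we conclude that $|\chi R|_0^2\le C\nu+o(1)$, with $C$ independent of $\nu$.

\emph{Step 4: The other frequencies.} If $\re\omega=0$, then $\re\tau=0$ and $z$ is real. By compactness there is thus
$c_\nu>0$ such that $\re\omega\ge c_\nu\Lambda$ and $|1-z^2|\ge c_\nu$ on the support of $1-\chi$. Put
\[
\tilde W=(1-\chi)W,\qquad R_1=\tilde W_1-z\tilde W_2,\qquad R_2=\tilde W_2-z\tilde W_1 .
\]
By \eqref{param}, $(1,-z)$ and $(-z,1)$ are left eigenvectors of $\bar\cA$ for $\omega$ and $-\omega$. Hence
$(\p_2-\omega)R_1$ and $(\p_2+\omega)R_2$ are bounded multipliers applied to $(\cA-\bar\cA)\tilde W+\cP\tilde W$. By
interpolation, $\cA-\bar\cA:H^{1/2}\to H^{-1/2}$ has norm $O(\eps)$. With norms taken in $(t,x_1)$, this gives
\[
\p_2\big(\|R_1\|_{L^2}^2-\nu\|R_2\|_{L^2}^2\big)
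\ge(c'_\nu-C\eps)\|\tilde W\|_{H^{1/2}}^2-C\|\cP\tilde W\|_{L^2}\|\tilde W\|_{L^2}
\ge-C_\nu\|\cP\tilde W\|_{L^2}^2
\]
for some $c'_\nu>0$ and small $\eps$. Integrate over $x_2>0$ and use \eqref{PQ}. We obtain
$|(1-\chi)R|_0^2=|R_1|_0^2\le C\nu+o(1)$.

Altogether $|R|_0^2\le C\nu+o(1)$ for every fixed $\nu$, which proves the lemma.
\end{proof}

\subsection{Derivatives tangent to a family of sound waves}\label{ss:str}
For a function $\theta$ with values in $(-\pi/2,\pi/2)$, put
\[
\alpha=\sin\theta,\qquad\beta=\cos\theta,\qquad Y=E+\alpha X,\qquad M=N+\beta X .
\]
The fields $Y$ and $M$ span the tangent plane to a wave front that travels at the angle $\theta$ to the normal. The next
lemma chooses $\theta$ so that these planes are integrable.

\begin{lemma}\label{lem:theta}
Let $|\bar\theta|<\pi/2$, and let $\theta\in\bar\theta+\cO_2$ be given on $\Gamma_T$, with $\theta=\bar\theta$ for
$t<-1$. Then $\theta$ has an extension to $\Omega_T$ in $\bar\theta+\cO_2$ for which $[Y,M]$ is a combination of $Y$ and
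$M$ with coefficients in $\cO_2$.
\end{lemma}

\begin{proof}
With $L=X+\alpha E+\beta N$ one computes
\[
[Y,M]=[E,N]+\beta[E,X]+\alpha[X,N]-(L\theta)X .
\]
Expand the sum of the three brackets in the basis $X,Y,M$. Its components are trigonometric polynomials in $\theta$ with
coefficients in $\cO_2$. If $G(t,x,\theta)$ is the component along $X$, we have to solve the scalar equation $L\theta=G$.

We use characteristics. Extend the equation and the boundary values beyond $t=T$ with a cutoff, so that $G=0$ and
$L=\bar L:=\bar X+\bar\alpha\p_1+\bar\beta\p_2$ for $t>T+1$. The components of $\bar L$ along $\p_t$ and $\p_2$ are
positive. So the characteristics issued from the boundary can be parametrized by $x_2$, and each spends only a bounded
interval of this parameter in the slab $-1\le t\le T+1$. Outside the slab they are parallel to $\bar L$ and $\theta$ is
constant on them. By Gronwall's lemma, $\theta-\bar\theta$ and the deviation from a straight line are $O(\eps)$, together
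with their first derivatives with respect to the starting point. For each $x_2$ the flow is therefore a diffeomorphism of
$\R^2$. This gives a smooth solution with $\|\theta-\bar\theta\|_{W^{1,\infty}}\lesssim\eps$.

Let $|I|=k\ge2$, and assume the required bounds on $\Omega_T$ for derivatives of lower order. Differentiation of the equation
gives
\[
|L\p^I\theta|\le C_k|\nabla^k\theta|+C_k\eps\lambda^{k-2}.
\]
Indeed, each term without $\nabla^k\theta$ is, up to a bounded factor, a product of derivatives of $\theta$ and of the
coefficients, of orders $i_l\le k$ with $\sum i_l\le k+1$, and then $\sum(i_l-2)_+\le k-2$. On $\Gamma_T$ the tangential
derivatives are given, and the equation yields the others, one normal derivative at a time. Thus
$|\nabla^k\theta|\le C_k\eps\lambda^{k-2}$ there. Gronwall's lemma along the characteristics extends this bound to $\Omega_T$.
\end{proof}

We come to the central estimate. Suppose that we would like $(q,n)$ to have the trace $(q^0,n^0)$, while only $q+n$ can be
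prescribed. We compute the defect, with one derivative more than $q^0$ and $n^0$ possess.

\begin{proposition}\label{prop}
Let $\theta$ be as in Lemma \ref{lem:theta}. Given $q^0,n^0\in\cH$, let $V\in\cH$ solve $\cL V=0$ with $q+n=q^0+n^0$ on
$\Gamma_T$. Put
\[
d=q|_{\Gamma_T}-q^0,\qquad g=n^0-\beta q^0,\qquad \cN_0=|q^0|_K+|Yq^0|_K+|g|_K^* .
\]
Then
\begin{equation}\label{defect}
\Big|\,d-\frac{\bar Xg+z_\theta\,Yq^0}{\bar X+\omega}\,\Big|_K^*\le o(1)\,\cN_0 ,
\end{equation}
where $z_\theta$ is a causal multiplier, homogeneous of degree zero, such that
\begin{equation}\label{ztheta}
z_\theta\bar Y=\bar\beta\bar X-\omega,\qquad \bar Y=i\eta+\bar\alpha\bar X .
\end{equation}
\end{proposition}

\begin{proof}
Let $z_0=\tan(\bar\theta/2)$ and $z_\theta=(z-z_0)/(1+z_0z)$. This symbol is bounded, because $|z_0|<1$. By \eqref{param},
\[
(\bar\beta\bar X-\omega,\ \bar Y)=\tfrac12(\bar X+\omega)(1+\bar\beta)(z+z_0)\,(z-z_0,\ 1+z_0z),
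\]
which proves \eqref{ztheta}.

\emph{Step 1: Change of unknown.} Let $V'=(q,w',n',r)$, with $w'=w-\alpha q$ and $n'=n-\beta q$. We write $\ell$ for any linear
form in $V'$ with coefficients in $\cO_1$. To the first equation of $\cL V=0$ add $\alpha$ times the second and $\beta$ times the
third. The system becomes
\begin{subequations}\label{Lp}
\begin{gather}
2(\alpha Y+\beta M)q+Yw'+Mn'=\ell,\label{Lp1}\\
Xw'+Yq=\ell,\qquad Xn'+Mq=\ell,\qquad Xr=\ell.\label{Lp2}
\end{gather}
\end{subequations}
Denote the left sides by $\cL'V'$. In these variables Lemma \ref{lem:en} implies that, for any $V'\in\cH$,
\begin{equation}\label{enp}
\|V'\|_K\lesssim\|\cL'V'\|_K+|q|_K+|n'|_K .
\end{equation}
The quantities that we shall control are
\[
\cG=(V',\ YV',\ Mq,\ Mn',\ Xw',\ Xn',\ Xr).
\]
Note that $Xq$ is not among them. We use $\equiv$ for equality modulo linear forms in $\cG$ with coefficients in $\cO_0$.

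Apply $Y$ to \eqref{Lp}. We have $Y\ell\equiv0$, and derivatives of $\alpha$ and $\beta$ multiply only $Yq$ and $Mq$. The bracket
$[Y,X]$ is tangential, hence a combination of $X$ and $Y$, and it acts only on $w',n',r$. The bracket $[Y,M]$ acts only on $q,n'$,
and has no component along $X$ by Lemma \ref{lem:theta}. Therefore
\begin{equation}\label{YV}
\cL'(YV')\equiv0 .
\end{equation}

\emph{Step 2: The $2\times2$ system.} Substitute $Mq=-Xn'+\ell$ in \eqref{Lp1}, and let $e\in\cO_1$ be the resulting coefficient of
$q$ on the right side. Set
\[
a_1=-Xn'-\frac{e}{2\beta}\,q,\qquad a_2=Yq .
\]
Then $a_1=Mq+\ell$, and
\[
2\alpha a_2+2\beta a_1+Yw'+Mn'=\ell',
\]
where the form $\ell'$ does not involve $q$. Consequently $X\ell'\equiv0$. Moreover $XYw'\equiv YXw'\equiv-Ya_2$ and
$XMn'\equiv MXn'\equiv-Ma_1$. Applying $X$ thus gives the first of the relations
\[
(2\beta X-M)a_1+(2\alpha X-Y)a_2\equiv0,\qquad Ma_2-Ya_1\equiv[M,Y]q\equiv0 ,
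\]
and the second follows from Lemma \ref{lem:theta}. In terms of $X,E,N$ they read
\[
N\begin{pmatrix}a_1\\a_2\end{pmatrix}\equiv
\begin{pmatrix}\beta&\alpha\\ \alpha&-\beta\end{pmatrix}X\begin{pmatrix}a_1\\a_2\end{pmatrix}
+\begin{pmatrix}0&-1\\1&0\end{pmatrix}E\begin{pmatrix}a_1\\a_2\end{pmatrix}.
\]
A rotation through $\theta/2$ diagonalizes the first matrix and commutes with the second. Hence
\begin{equation}\label{DW}
\cD W\equiv0\qquad\text{for}\qquad
W=\big(a_1\cos\tfrac\theta2+a_2\sin\tfrac\theta2,\ \ a_2\cos\tfrac\theta2-a_1\sin\tfrac\theta2\big).
\end{equation}

\emph{Step 3: Interior estimate.} Put $\cN=\cN_0+|d|_K^*$. On $\Gamma_T$,
\begin{equation}\label{bv}
q=q^0+d,\qquad n'=g-(1+\beta)d ,
\end{equation}
so that $|q|_K+|Yq|_K+|n'|_K^*+|W|_K\lesssim\cN$. By \eqref{Lp} and $a_1=Mq+\ell$, every entry of $\cG$ is a combination of $V'$,
$YV'$, and $W$. We estimate these by \eqref{enp} and Lemma \ref{lem:en}, using \eqref{Lp}, \eqref{YV}, and \eqref{DW}:
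\[
\|\cG\|_K\lesssim\|V'\|_K+\|YV'\|_K+\|W\|_K\lesssim\cN+\eps\|\cG\|_K .
\]
It follows that $\|\cG\|_K\lesssim\cN$ and $\|\cD W\|_K\lesssim\eps\cN$.

\emph{Step 4: The defect.} Lemma \ref{lem:tr} now gives $|W_1-zW_2|_K\le o(1)\cN$. We freeze the coefficients and use \eqref{bv}. Up to
errors $O(\eps\cN)$ in $|\cdot|_K$,
\begin{gather*}
W_1-zW_2=\cos(\bar\theta/2)\,(1+z_0z)(a_1-z_\theta a_2),\\
a_1=-\bar Xg+(1+\bar\beta)\bar Xd,\qquad a_2=Yq^0+\bar Yd .
\end{gather*}
By \eqref{ztheta} we obtain $|(\bar X+\omega)d-\bar Xg-z_\theta Yq^0|_K\le o(1)\cN$. In view of \eqref{ell}, this is \eqref{defect} with
$\cN$ in place of $\cN_0$. In particular $|d|_K^*\lesssim\cN_0+o(1)\cN$, whence $\cN\lesssim\cN_0$.
\end{proof}

\subsection{Roots of the Lopatinski\u\i\ determinant}
We now couple the two sides. Hypothesis \eqref{H} enters only through the following known computation (\emph{cf.}\ \cite{CM,MT}) for
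\[
\Delta=\bar X_+^2\omega_-+\bar X_-^2\omega_+=(\omega_++\omega_-)(\omega_+\omega_--\eta^2).
\]

\begin{lemma}\label{lem:roots}
There are distinct real numbers $\bar\sigma_1,\bar\sigma_2,\bar\sigma_3$ such that, for $\re\tau\ge0$,
\[
|\Delta|\gtrsim|\bar Z_1\bar Z_2\bar Z_3|,\qquad \bar Z_j=\tau+i\bar\sigma_j\eta .
\]
With $m_\pm=(\bar v\mp\sigma)/\bar c_\pm$, each $\bar\sigma_j$ satisfies $m_\pm>1$ and is a simple root of one of the equations
\begin{equation}\label{disp}
m_+=m_-,\qquad m_+^{-2}+m_-^{-2}=1 .
\end{equation}
\end{lemma}

\begin{proof}
On $\Sigma$, the function $\Delta$ has no zero with $\eta=0$. For $\eta\ne0$ write $\tau=-i\sigma\eta$, so that
$\bar X_\pm=\pm i\eta m_\pm$ and $\omega_\pm^2=\eta^2(1-m_\pm^2)$. If $\sigma$ is real and $|m_\pm|\ge1$, the quadrant property gives
\begin{equation}\label{branch}
\omega_\pm=\pm i\eta\,m_\pm(1-m_\pm^{-2})^{1/2}.
\end{equation}

Suppose that $\omega_++\omega_-=0$. Then $\re\omega_\pm=0$, so $\sigma$ is real and $m_+^2=m_-^2\ge1$. If $m_+=-m_-$, then \eqref{branch}
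forces $|m_\pm|=1$. This is impossible, since $\bar c_+m_++\bar c_-m_-=2\bar v>\bar c_++\bar c_-$. The only zero is therefore given by
$m_+=m_-=2\bar v/(\bar c_++\bar c_-)>1$.

Suppose that $\omega_+\omega_-=\eta^2$. Squaring gives the quartic equation $m_+^2m_-^2=m_+^2+m_-^2$ for $\sigma$, which is the second
equation in \eqref{disp}. The function $m_+^{-2}+m_-^{-2}$ tends to infinity at $\sigma=\pm\bar v$ and to zero at infinity. It is strictly
convex on $(-\bar v,\bar v)$, with minimum $(\bar c_+^{2/3}+\bar c_-^{2/3})^3/(2\bar v)^2<1$. So the four roots are real and simple, all have
$|m_\pm|>1$, and two of them lie in $(-\bar v,\bar v)$. By \eqref{branch}, $\omega_+\omega_-$ has the sign of $m_+m_-$, so exactly these two
are zeros of $\omega_+\omega_--\eta^2$. They differ from the zero found before, because $m_+=m_-=\sqrt2$ is excluded by \eqref{H}.

Near these three points \eqref{branch} is analytic in $\sigma$, and
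\[
\Delta=i\eta^3\Big(\sqrt{m_+^2-1}-\sqrt{m_-^2-1}\Big)\Big(\sqrt{(m_+^2-1)(m_-^2-1)}-1\Big)
\]
vanishes to first order. The lower bound follows by compactness of $\Sigma$ and homogeneity.
\end{proof}

The roots persist for the basic state. On $\Gamma_T$, where $J$ and $E$ are the same on both sides, put
$m_\pm=\pm J(v^\pm-\sigma)/c_\pm$. For each $j$, the implicit function theorem gives a solution $\sigma=\sigma_j$ of the relevant equation in
\eqref{disp}. It is a smooth function of $(v^\pm,c_\pm,J)$, so $\sigma_j\in\bar\sigma_j+\cO_3$. Omitting the index $j$, define
\[
Z=\p_t+\sigma\p_1,\qquad \alpha_\pm=\sin\theta_\pm=\mp1/m_\pm ,
\]
and extend $\theta_\pm$ by Lemma \ref{lem:theta}. Either equation in \eqref{disp} implies $\alpha_+\beta_++\alpha_-\beta_-=0$. We therefore have
on $\Gamma_T$
\begin{equation}\label{rel}
Y_\pm=\frac{\alpha_\pm}{c_\pm}Z,\qquad \pm X_\pm=m_\pm E\pm\frac1{c_\pm}Z,\qquad \frac{m_+}{\beta_+}=\frac{m_-}{\beta_-}=:\kappa .
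\end{equation}

\subsection{Proof of Theorem \ref{thm:L}}
For $\psi,\pi\in\cH$, let $q^0_\pm$ and $n^0_\pm$ be the right sides of \eqref{BC}. Solve $\cL_\pm V^\pm=0$ with
$q^\pm+n^\pm=q_\pm^0+n_\pm^0$ on $\Gamma_T$, and denote the pair of defects by
\[
\cB(\psi,\pi)=\big(q^+|_{\Gamma_T}-q_+^0,\ \ q^-|_{\Gamma_T}-q_-^0\big).
\]
We construct a right inverse of $\cB$.

\emph{Step 1: One root at a time.} Fix $j$. For $k=(k_1,k_2)\in\cH$, define $(\psi,\pi)=P_jk\in\cH$ by
\[
Z\psi=k_1,\qquad \pi=\kappa E\psi+k_2 .
\]
The energy estimate for $Z$, applied to $\psi$ and $\nabla_{t,x_1}\psi$, gives
\begin{equation}\label{Pj}
|\psi|_K^*+|\pi|_K\lesssim|k|_K^* .
\end{equation}
By \eqref{rel}, the terms in $E\psi$ cancel in $g_\pm=n^0_\pm-\beta_\pm q^0_\pm$, and
\begin{align*}
g_\pm&=\pm k_1/c_\pm-\beta_\pm k_2+(b_2^\pm-\beta_\pm b_1^\pm)\psi,\\
Y_\pm q^0_\pm&=\frac{\alpha_\pm}{c_\pm}\big(\kappa Ek_1+Zk_2+[Z,\kappa E]\psi+Z(b_1^\pm\psi)\big).
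\end{align*}
Thus $\cN_0\lesssim|k|_K^*$ in Proposition \ref{prop}. Freezing the coefficients and dropping the terms in $\psi$ changes $g_\pm$ by
$O(\eps)|k|_K^*$ in $|\cdot|_K^*$, and $Y_\pm q^0_\pm$ by the same amount in $|\cdot|_K$. Consequently
\begin{equation}\label{close}
|\cB P_jk-B_jk|_K^*\le o(1)|k|_K^*,
\end{equation}
where $B_j$ is the $2\times2$ matrix of causal multipliers given by
\[
(B_jk)_\pm=\frac1{\bar X_\pm+\omega_\pm}\Big\{\bar X_\pm\Big(\pm\frac{k_1}{\bar c_\pm}-\bar\beta_\pm k_2\Big)
+z_{\theta_\pm}\frac{\bar\alpha_\pm}{\bar c_\pm}\big(i\eta\bar\kappa k_1+\bar Z_jk_2\big)\Big\}.
\]
To find its determinant, substitute $k_1=\bar Z_j\psi$ and $k_2=\pi-i\eta\bar\kappa\psi$ at the level of symbols. By \eqref{rel} and
\eqref{ztheta}, the expression in braces becomes
\[
\bar X_\pm(\pm\bar X_\pm\psi-\bar\beta_\pm\pi)+z_{\theta_\pm}\bar Y_\pm\pi=\pm\bar X_\pm^2\psi-\omega_\pm\pi .
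\]
Writing $\Pi_j=\prod_{l\ne j}\bar Z_l$, we conclude from Lemma \ref{lem:roots} that
\begin{equation}\label{det}
\det B_j=\frac{-\Delta}{\bar Z_j(\bar X_++\omega_+)(\bar X_-+\omega_-)},\qquad |\det B_j|\gtrsim\frac{|\Pi_j|}{\Lambda^2}.
\end{equation}

\emph{Step 2: Partial fractions.} Since the $\bar\sigma_j$ are distinct, for $\eta=\pm1$ the three $\Pi_j$ form a basis of the quadratic
polynomials in $\tau$. By homogeneity, $(\tau+|\eta|)^2=\sum_j\varkappa_j\Pi_j$, where $\varkappa_j$ depends only on the sign of $\eta$. As
$|\tau+|\eta||\ge\Lambda$, the bound \eqref{det} shows that
\[
R_j=\frac{\varkappa_j\Pi_j}{(\tau+|\eta|)^2}\,B_j^{-1}
\]
is a causal multiplier. By construction $\sum_jB_jR_j=\mathrm{Id}$. Put $\mathcal R=\sum_jP_jR_j$ and $\mathcal E=\mathrm{Id}-\cB\mathcal R$. By
\eqref{close}, we can now fix $\eps$ so small that
\[
|\mathcal Ek|_K^*\le\tfrac12|k|_K^*\qquad\text{for all }k\in\cH .
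\]

\emph{Step 3: Conclusion.} Let $V_F^\pm\in\cH$ solve \eqref{L} with $q+n=0$ on $\Gamma_T$, and let $q_F$ be the pair of traces of their first
components. By Lemma \ref{lem:en},
\[
\|V_F\|_K+|q_F|_K^*\lesssim\|V_F\|_K+\lambda|q_F|_{K+1}\lesssim\lambda\|f\|_{K+1}.
\]
Take $(\psi_l,\pi_l)=-\mathcal R\sum_{i<l}\mathcal E^iq_F$, so that $\cB(\psi_l,\pi_l)=-q_F+\mathcal E^lq_F$. Let $V_l$ be the sum of $V_F$ and
the solution of the homogeneous system attached to $(\psi_l,\pi_l)$. Then $V_l$ solves \eqref{L}. It satisfies the sum of the two conditions in
\eqref{BC} exactly, and the first of them up to $\mathcal E^lq_F$. By \eqref{Pj} and Lemma \ref{lem:en}, $(V_l,\psi_l,\pi_l)$ converges in $H^K$ to
a solution of \eqref{L}--\eqref{BC} with $\|V\|_K\lesssim\lambda\|f\|_{K+1}$. The coefficients are real, so we may take real parts. Lemma
\ref{lem:back} gives the required $h$, and $\|h\|_K\lesssim\eps^{-1}\|V\|_K$ by \eqref{V}. \qed

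\section{Approximate Solution}\label{s4}

Let $\Phi_0^\pm$ be initial values for $\Phi^\pm$ such that
\begin{equation}\label{Phi0}
\Phi_0^\pm|_{x_2=0}=\varphi_0,\qquad \|\Phi_0^\pm-\bar\Phi^\pm\|_{H^{\mu+3/2}(\R^2_+)}\le C_0\|\varphi_0\|_{H^{\mu+1}(\R)},
\end{equation}
where $C_0$ is a fixed constant. Formal differentiation of \eqref{Pa}--\eqref{Pb} in time determines the values $U_k^\pm$ and $\Phi_k^\pm$ of
$\p_t^kU^\pm$ and $\p_t^k\Phi^\pm$ at $t=0$. Let $\cU_k$ be the corresponding values of $\p_t^k\cU$.

The pair $(U,\nabla_x\Phi)$ formally solves a quasilinear system of order one. Its $k$th time derivative is thus a sum of products of spatial
derivatives of total order $k$, with coefficients depending smoothly on $(U,\nabla_x\Phi)$. For data of size $\delta\ll1$ as in Theorem \ref{thm},
Moser's inequalities and \eqref{Pb} give
\begin{equation}\label{Uk}
\|\cU_k\|_{H^{\mu-k}(\R^2_+)}\le C\delta,\qquad 0\le k\le\mu-1 .
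\end{equation}

\begin{definition}\label{def:cc}
The data $(U_0^\pm,\varphi_0)$ are \emph{compatible up to order $\mu$} if, for some $\Phi_0^\pm$ satisfying \eqref{Phi0},
\[
p_k^+=p_k^-\quad\text{and}\quad\Phi_k^+=\Phi_k^-\qquad\text{on }\{x_2=0\}\quad\text{for }0\le k\le\mu-1 .
\]
\end{definition}

These conditions are among those of \cite[Definition 4.1]{MTW}, which also constrains normal derivatives. Data compatible in that sense are
therefore compatible in ours.

\begin{lemma}\label{lem:app}
Under the assumptions of Theorem \ref{thm} there is a matched $\cU^a\in H^\mu(\Omega_T)$, zero for $t<-1$, with $\p_t^k\cU^a|_{t=0}=\cU_k$ for
$k\le\mu-1$. The function $f^a=\bm 1_{\{t>0\}}\cF(\cU^a)$ belongs to $H^{\mu-2}(\Omega_T)$, and
\[
\|\cU^a\|_{H^\mu}+\|f^a\|_{H^{\mu-2}}\le C\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{Uk} and the lifting theorem, there is a function of norm $O(\delta)$ in $H^{\mu+1/2}(\R\times\R^2_+)$, supported in $|t|<1$, with time
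traces $\cU_0,\dots,\cU_{\mu-1}$. Let $g\in H^\mu(\R^2)$ be the jump between the boundary values of its two pressures. Compatibility means that
$\p_t^kg|_{t=0}=0$ for $k\le\mu-1$. Subtract $\chi(x_2)g(t,x_1)$ from $p^+$, where $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$, and correct $\Phi^+$ in
the same way. This defines $\cU^a$.

The time traces of $\cF(\cU^a)\in H^{\mu-2}$ up to order $\mu-3$ involve only $\cU_0,\dots,\cU_{\mu-1}$, so they vanish by the definition of the
$\cU_k$. Hence $f^a\in H^{\mu-2}$, and Moser's inequality gives the bound.
\end{proof}

It now suffices to find a small matched $\cV\in H^{\mu-4}(\Omega_T)$, vanishing in the past, such that
\begin{equation}\label{goal}
\cF(\cU^a+\cV)-\cF(\cU^a)+f^a=0 .
\end{equation}

\section{Nash--Moser Iteration}\label{s5}

In this section the norms $\|\cdot\|_{H^k}$ are the usual ones on $\Omega_T$. We set
\[
K=7\mu,\qquad \mu'=\mu-\tfrac12,\qquad \vartheta=1+\tfrac1{2\mu},\qquad \lambda_{j+1}=\lambda_j^{\vartheta},
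\]
with $\lambda_0$ large. These choices ensure that
\begin{equation}\label{expo}
K-\mu'+3<\vartheta(K-\mu'),\qquad \vartheta(\mu'-2)<\mu-2\le2\mu'-12 ,
\end{equation}
the last inequality being the assumption $\mu\ge11$. Implied constants are independent of $j$, $\lambda_0$, and $\delta$.

\subsection{Iterative scheme}
We need smoothing operators that respect causality and matching.

\begin{lemma}\label{lem:S}
There are linear operators $S_\lambda$, $\lambda\ge1$, such that for integers $1\le k\le K$ and $l\ge0$,
\begin{equation}\label{S}
\|S_\lambda g\|_{H^l}\le C_l\lambda^{(l-k)_+}\|g\|_{H^k},\qquad \|g-S_\lambda g\|_{H^l}\le C\lambda^{l-k}\|g\|_{H^k}\quad(l\le k).
\end{equation}
They preserve vanishing for $t<t_0$, for every $t_0$. On matched functions they can be chosen to take matched values.
\end{lemma}

\begin{proof}
Choose $\varrho\in C_c^\infty(\{t>0,\ x_2<0\})$ with integral one and with vanishing moments of orders $1,\dots,K$. Convolution with
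$\varrho_\lambda=\lambda^3\varrho(\lambda\,\cdot)$ uses only earlier times and larger $x_2$. So it is defined on $\Omega_T$ and is causal, and Taylor's
formula gives \eqref{S}.

If $d=g^+-g^-$ has zero trace, subtract $\chi(\lambda x_2)(\varrho_\lambda*d)|_{x_2=0}$ from $\varrho_\lambda*g^+$, with $\chi$ as in \S\,\ref{s4}. This
restores equality of the traces. Apply the inequality
\[
\|\cdot\|_{H^l(\Gamma_T)}\lesssim\lambda^{1/2}\|\cdot\|_{H^l}+\lambda^{-1/2}\|\cdot\|_{H^{l+1}}
\]
to $\varrho_\lambda*d-d$ if $l<k$, and to $\varrho_\lambda*d$ if $l\ge k$. We get
$\|\varrho_\lambda*d\|_{H^l(\Gamma_T)}\lesssim\lambda^{l-k+1/2}\|d\|_{H^k}$ for all $l$. The correction therefore has $H^l$ norm
$O(\lambda^{l-k})\|d\|_{H^k}$, and \eqref{S} persists.
\end{proof}

By \eqref{S} and the embedding $H^2\subset L^\infty$, we have $\sup|\p^IS_\lambda g|\le C_I\lambda^{(|I|-4)_+}\|g\|_{H^6}$. We use these constants in
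\eqref{basic} and fix $\eps$ as in Theorem \ref{thm:L}.

Write $S_j=S_{\lambda_j}$ and start from $\cV_0=0$. Given $\cV_j$, put
\[
\cU^{j}=S_j(\cU^a+\cV_j),\qquad e_j=\cF(\cU^{j})-\cF(S_j\cU^a)+S_jf^a .
\]
Then define $h_j$ by Theorem \ref{thm:L} with $\lambda=\lambda_j$, and pass to the next iterate:
\begin{equation}\label{newton}
\cF'(\cU^{j})h_j=-e_j,\qquad \cV_{j+1}=S_j\cV_j+h_j .
\end{equation}

\subsection{Inductive assumption}
We claim that each $\cV_j$ is matched, vanishes in the past, and satisfies
\[
(H_j)\quad\left\{\begin{aligned}
&\text{(a)}\quad\|\cV_j\|_{H^K}\le\lambda_j^{K-\mu'},\\
&\text{(b)}\quad\|\cV_{i+1}-\cV_i\|_{H^{\mu-4}}\le\lambda_i^{-1/4}\quad\text{for }i<j,\\
&\text{(c)}\quad\|e_j\|_{L^2}\le\lambda_j^{2-\mu'}.
\end{aligned}\right.
\]
Since $\mu-4\ge6$, part (b) gives $\|\cU^a\|_{H^6}+\|\cV_j\|_{H^6}\le C\delta+\sum_i\lambda_i^{-1/4}$. This is as small as we wish, and in particular at
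most $\eps^2$, when $\lambda_0$ is large and $\delta$ is small. Then $\cU^j$ is a basic state and $e_j\in\cH$, so that \eqref{newton} makes sense.

\subsection{Estimate of the error}
The induction closes in one step.

\begin{lemma}\label{lem:ind}
If $\lambda_0$ is large and $\delta$ is small, then $(H_j)$ implies $(H_{j+1})$.
\end{lemma}

\begin{proof}
Moser's inequality, \eqref{S}, and (a) give
\[
\|e_j\|_{H^{K+1}}\lesssim\|S_j\cU^a\|_{H^{K+3}}+\|S_j\cV_j\|_{H^{K+3}}+\|S_jf^a\|_{H^{K+1}}\lesssim\lambda_j^{K+3-\mu'}.
\]
Interpolating with (c), we bound the weighted norm $\|e_j\|_{K+1}$ by $C\lambda_j^{2-\mu'}$. Theorem \ref{thm:L} yields
\[
\|h_j\|_{H^k}\lesssim\lambda_j^{k+3-\mu'},\qquad 0\le k\le K .
\]
Also $\|\cV_j-S_j\cV_j\|_{H^k}\lesssim\lambda_j^{k-\mu'}$ by (a). Hence
\begin{equation}\label{next}
\|\cV_{j+1}\|_{H^K}\lesssim\lambda_j^{K+3-\mu'},\qquad \|\cV_{j+1}-\cV_j\|_{H^{\mu-4}}\lesssim\lambda_j^{-1/2}.
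\end{equation}
For large $\lambda_0$, these bounds and \eqref{expo} give (a) and (b) at the next step.

By \eqref{newton},
\begin{align*}
e_{j+1}={}&\big[\cF(\cU^{j+1})-\cF(\cU^j+h_j)\big]+\big[\cF(\cU^j+h_j)-\cF(\cU^j)-\cF'(\cU^j)h_j\big]\\
&+\big[\cF(S_j\cU^a)-\cF(S_{j+1}\cU^a)\big]+(S_{j+1}-S_j)f^a,
\end{align*}
where $\cU^{j+1}-\cU^j-h_j=(S_{j+1}-S_j)\cU^a+(S_{j+1}-\mathrm{Id})\cV_{j+1}$. All the arguments of $\cF$ lie in a small ball of $W^{2,\infty}$. On that
ball $\cF$ is Lipschitz from $H^2$ to $L^2$, and the second bracket is bounded in $L^2$ by $C\|h_j\|_{W^{2,4}}^2\lesssim\|h_j\|_{H^3}^2$. From \eqref{S}
and \eqref{next} we obtain
\[
\|e_{j+1}\|_{L^2}\lesssim\lambda_j^{2-\mu}+\lambda_{j+1}^{2-K}\lambda_j^{K+3-\mu'}+\lambda_j^{12-2\mu'} .
\]
By \eqref{expo}, each term is $\lambda_{j+1}^{2-\mu'}$ times a negative power of $\lambda_j$. This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
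Fix $\lambda_0$ as in Lemma \ref{lem:ind}. Since $e_0=S_0f^a$, property $(H_0)$ holds for small $\delta$, and so $(H_j)$ holds for all $j$. By (b), $\cV_j$
converges in $H^{\mu-4}$ to a small matched $\cV$ that vanishes in the past. Then $\cU^j$ tends to $\cU:=\cU^a+\cV$ in $H^2$, and (c) gives \eqref{goal}.
Thus $\cF(\cU)=0$ for $0<t<T$.

Recover $(p^\pm,v^\pm,s^\pm,\Phi^\pm)$ from $\cU$, define $u^\pm$ by \eqref{Pb}, and let $\varphi$ be the common trace of $\Phi^\pm$. Then
\eqref{Pa}--\eqref{Pc} hold. At $t=0$ we have $\cU=\cU_0$ and $\p_t\cU=\cU_1$. Since $\Phi_1^\pm=u_0^\pm-v_0^\pm\p_1\Phi_0^\pm$, the functions $u^\pm$ also take
their initial values, and \eqref{Pd} follows. Finally, $\cU\in H^{\mu-4}$ implies $u^\pm\in H^{\mu-5}$ and $\varphi\in H^{\mu-9/2}$. \qed

\end{document}
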